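# A SHORT PROOF FOR THE DEGENERATE POISSON EQUATION AND DIFFUSION APPROXIMATION

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained treatment of the theorems of Pardoux and Veretennikov on the Poisson equation and diffusion approximation for a degenerate diffusion under a local Doeblin condition. The Poisson equation is solved by summing the powers of the resolvent, and no mixing rate is used. The diffusion approximation is obtained in the uniform topology. We also show that the usual integral formula for the solution can diverge under the original assumptions, and we prove it under an aperiodicity condition.

**1. Introduction.** This paper is about the two main results of Pardoux and Veretennikov [10]. Their Theorem 1 solves the equation $Lu+f=0$, where $L$ generates a recurrent and possibly degenerate diffusion in $\mathbb R^d$. Their Theorem 3 finds the limit of an ODE driven by an accelerated copy of that diffusion.

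Limit theorems of this kind go back to Khasminskii [6]. The use of a Poisson equation to correct a test function, which we keep, comes from Papanicolaou, Stroock and Varadhan [8]; see also Kushner [7]. Elliptic diffusions in the whole space were treated in [9]. The proof in [10] starts from a polynomial mixing rate, adapted from Veretennikov's work (see [12]). It then uses a maximal inequality, a time discretization, a computation of brackets, Jakubowski's $S$-topology [5], an averaging lemma from another paper, and a separate argument to exclude jumps of the limit.

Several other approaches are close to ours. Glynn and Meyn [3] bound solutions of the Poisson equation by Lyapunov functions, within the theory of $\psi$-irreducible processes. We borrow from them the passage to the resolvent. A regenerative treatment for chains is in [2]. Cañizo and Mischler [1], following Hairer and Mattingly [4], prove Harris-type theorems by elementary estimates on signed measures, and our Proposition 2 is a variant of their argument. Veretennikov and Kulik [13, 14] study the weak Poisson equation, decompositions like our Lemma 2, and diffusion approximation, for processes whose transition probabilities converge to equilibrium.

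We use neither regeneration nor convergence of the transition probabilities. One telescoping sum gives both the invariant measure and the solution of the Poisson equation. One application of Fubini's theorem gives the martingales which serve both for tightness and for averaging. These martingales move by $O(\varepsilon)$ in time $\varepsilon^2$, so Burkholder's inequality and Kolmogorov's criterion give tightness in the uniform topology. None of the tools of [10] listed above is needed.

One correction to [10] is necessary. Its assumptions allow a periodic diffusion, and then the integral $\int_0^\infty\mathbb E_xf(X_t)\,dt$ in its Theorem 1 may diverge. We prove the existence, uniqueness, continuity and growth assertions of that theorem under the original assumptions, with the integral taken in the Cesàro sense. We prove the remaining assertions under an aperiodicity condition, which follows from the mixing estimate used in [10] and holds in all the examples given there. Theorem 3 of [10] is proved with no added assumption.

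Section 2 gives the assumptions and the ergodic estimates, and Section 3 the periodic example, which is not used in the later proofs. Sections 4 and 5 contain the two theorems.

**2. Moment estimates and the invariant measure.** Let $X$ solve
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=x\in\mathbb R^d,$$
with $b,\sigma$ locally Lipschitz and $\sigma\sigma^*$ bounded. Let $L$ be its generator. Our first assumption is
$$\lim_{|x|\to\infty}(b(x),x)=-\infty. \tag{$A_b$}$$

For a signed measure $\nu$, write $\nu(f)=\int f\,d\nu$ and $\operatorname{var}(\nu)=|\nu|(1)$. Given a closed ball $B=B_R=\{|x|\le R\}$ and a number $t_B>0$, let $\tau_0$ be the entrance time of $X$ in $B$, and let $\tau_{n+1}=\inf\{t\ge\tau_n+t_B:X_t\in B\}$. The local Doeblin condition of [10] asks that, for arbitrarily large $R$, there be $t_B$, $n_0\ge 1$ and $q>0$ with
$$\operatorname{var}\big(\mathbb P_x(X_{\tau_{n_0}}\in\cdot)-\mathbb P_{x'}(X_{\tau_{n_0}}\in\cdot)\big)\le2(1-q),\qquad x,x'\in B_R. \tag{$D_\ell$}$$
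Equivalently, the two laws have a common part of mass at least $q$. The third assumption of [10], called $(A_T)$, is that the mean time to reach $\{|x|\ge R+1\}$ is bounded on $B_R$, for every $R$. We shall not need it.

Let $P_t$ be the semigroup of $X$, and put
$$U=\int_0^\infty e^{-t}P_t\,dt,\qquad \langle x\rangle=(1+|x|^2)^{1/2},\qquad V_p(x)=\langle x\rangle^p .$$
In Sections 2 and 4, constants $C$ depend only on the diffusion (including its Doeblin constants), on the exponents and on any ball that has been fixed.

PROPOSITION 1. *Assume $(A_b)$ and let $p>0$. Then*
$$P_tV_p\le V_p+C\qquad\text{for all }t\ge0, \tag{1}$$
*and there is $C_0>0$ such that, for $K=U$ and for $K=P_1$,*
$$KV_{p+2}+KV_p\le V_{p+2}+C_0. \tag{2}$$

PROOF. Put $\rho=1+|x|^2$ and $a=p/2$. Then $L\rho\to-\infty$ at infinity, so there is no explosion. For smooth $\varphi$,
$$L\varphi(\rho)\le\varphi'(\rho)L\rho+C\rho|\varphi''(\rho)|. \tag{3}$$
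For $s\ge0$ let
$$\psi(s,x)=\frac{\rho^{a+2}}{(s+\rho)^2}.$$
The ratio $\theta=\rho\,\partial_\rho\psi/\psi$ lies in $[a,a+2]$, and $\rho^2|\partial_\rho^2\psi|+\rho|\partial_s\psi|\le C\psi$. Hence
$$(L-\partial_s)\psi\le\frac\psi\rho\,(\theta L\rho+C)\le\frac{C}{(1+s)^2},$$
because the middle term is negative outside a ball which does not depend on $s$. Apply Itô's formula to $\psi(t-s,X_s)$, $0\le s\le t$, with localization and Fatou's lemma. Since $\psi(0,\cdot)=V_p\ge\psi(t,\cdot)$, we get (1).

By (3) again, $LV_{p+2}+V_p\le V_p\,((a+1)L\rho+C)\le C$. Therefore
$$P_tV_{p+2}+\int_0^tP_sV_p\,ds\le V_{p+2}+Ct .$$
Integration against $e^{-t}dt$ gives (2) for $U$. For $P_1$, take $t=1$ and note that $P_1V_p\le P_sV_p+C$ for $s\le1$, by (1). □

We say that a Markov kernel $K$ *overlaps on balls* if for every $R$ there are an integer $N\ge1$ and $q>0$ such that
$$\operatorname{var}(\delta_xK^N-\delta_{x'}K^N)\le2(1-q),\qquad x,x'\in B_R. \tag{4}$$
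The two cases in the next proof are those of [1], Sections 3 and 4.

PROPOSITION 2. *Let $p>0$. Suppose that $K$ satisfies (2) and overlaps on balls. Then every signed measure $\nu$ with $\nu(1)=0$ satisfies*
$$\sum_{n\ge0}|\nu K^n|(V_p)\le C\,|\nu|(V_{p+2}).$$

PROOF. We may assume that the right side is finite. Put
$$\nu_n=\nu K^n,\qquad m_n=|\nu_n|(1),\qquad w_n=|\nu_n|(V_p),\qquad v_n=|\nu_n|(V_{p+2}).$$
As $|\nu_{n+1}|\le|\nu_n|K$, the sequence $m_n$ is nonincreasing and
$$v_{n+1}+w_{n+1}\le v_n+C_0m_n .$$
Choose $R$ with $V_p\ge8C_0$ outside $B_R$, and take $N,q$ from (4).

Suppose that $w_n\le2C_0m_n$. Then $|\nu_n|(B_R^c)\le m_n/4$. The positive and negative parts of $\nu_n$ both have mass $m_n/2$, so each gives mass at least $m_n/4$ to $B_R$. Thus
$$\nu_n=\tfrac14m_n(\pi-\pi')+\nu',$$
where $\pi,\pi'$ are probabilities on $B_R$ and $\operatorname{var}(\nu')\le m_n/2$. By (4), $m_{n+N}\le(1-q/2)m_n$.

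In the other case $C_0m_n<w_n/2$. So in both cases
$$v_{n+1}+w_{n+1}\le v_n+\tfrac12w_n+\frac{2C_0}q\,(m_n-m_{n+N}).$$
Summing over $0\le n<J$, we obtain
$$\tfrac12\sum_{n\le J}w_n\le v_0+w_0+\frac{2C_0N}{q}\,m_0\le Cv_0 .\qquad\square$$

LEMMA 1. *Under $(A_b)$ and $(D_\ell)$, the kernel $U$ overlaps on balls.*

PROOF. Take $B=B_R$ as in $(D_\ell)$, so large that $LV_2\le-1$ outside $B$. Itô's formula gives $\mathbb E_z\tau_0\le V_2(z)$ for all $z$. Hence $\mathbb E_x\tau_1\le t_B+P_{t_B}V_2(x)\le C$ on $B$. By the strong Markov property, the mean of $\tau=\tau_{n_0}$ is bounded on $B$. Choose $M$ with $\mathbb P_x(\tau>M)\le q/4$ on $B$.

For Borel $0\le\varphi\le1$ and $x\in B$,
$$U\varphi(x)\ge\mathbb E_x\big[e^{-\tau}U\varphi(X_\tau)\big]\ge e^{-M}\big(\mathbb E_xU\varphi(X_\tau)-q/4\big).$$
Add the same inequality for $1-\varphi$ at $x'\in B$. By $(D_\ell)$, the two expectations on the right add up to at least $q$. So
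$$U\varphi(x')-U\varphi(x)\le1-e^{-M}q/2 .$$
This is (4), with $N=1$ and with $e^{-M}q/2$ in place of $q$. □

COROLLARY 1. *Under $(A_b)$ and $(D_\ell)$, $X$ has a unique invariant probability $\mu$, and all moments of $\mu$ are finite. For $K=U$ and every $p>0$,*
$$\sum_{n\ge0}|\delta_xK^n-\mu|(V_p)\le CV_{p+2}(x). \tag{5}$$
*If $P_1$ overlaps on balls, then (5) also holds for $K=P_1$.*

PROOF. Apply Proposition 2 with $K=U$ and $\nu=\delta_0-\delta_0U$. It shows that $\delta_0U^n$ is a Cauchy sequence for each norm $|\cdot|(V_p)$. The limit $\mu$ is a $U$-invariant probability with finite moments. Taking $\nu=\delta_x-\mu$ gives (5) for $U$.

In particular $U^nf\to\mu(f)$ pointwise for bounded $f$, so $U$ has no other invariant probability. Since $\mu P_t$ is $U$-invariant, it equals $\mu$. Conversely, every invariant law of $X$ is $U$-invariant. The last assertion is Proposition 2 for $K=P_1$ and $\nu=\delta_x-\mu$. □

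**3. Aperiodicity and one counterexample.** Our aperiodicity condition is
$$P_1\text{ overlaps on balls.} \tag{$D_a$}$$
Since $\operatorname{var}(\delta_xP_t-\delta_{x'}P_t)$ is nonincreasing in $t$, this is just $(D_\ell)$ with a deterministic time in place of $\tau_{n_0}$. It follows at once from the mixing estimate (4) of [10]. It also follows from the strong local Doeblin condition $(D_{s\ell})$, which is the one verified in the examples of [10]. It does not follow from the standing assumptions of that paper.

PROPOSITION 3. *There is a diffusion in $\mathbb R^2$ with bounded smooth coefficients which satisfies $(A_T)$, $(A_b)$ and $(D_\ell)$ and has the following property. For some bounded continuous $f$ with $\mu(f)=0$, and some $x$,*
$$\mathbb E_xf(X_t)=\cos t\qquad\text{for all }t\ge0 .$$

PROOF. Choose smooth functions $\alpha,\gamma,g,h$ on $[0,\infty)$, constant near $0$, such that:

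- $\alpha>0$ on $[0,1)$ and $\alpha=0$ on $[1,\infty)$;
- $\gamma=0$ and $g=1$ on $[0,1]$, and $\gamma>0$ on $(1,\infty)$;
- $\gamma(r)=1/r$, $g(r)=-1/r$ and $h(r)=r$ for $r\ge2$.

Identify $\mathbb R^2$ with $\mathbb C$. Let $W$ be a planar Brownian motion and $W'$ an independent real one. With $r=|Z|$, set
$$dZ=(g(r)+i)Z\,dt+\alpha(r)\,dW+\gamma(r)\frac Zr\,dW',\qquad X=Ze^{ih(r)} .$$
The map $Z\mapsto X$ is an odd diffeomorphism which preserves the modulus. Its only purpose is to make the drift bounded.

If $r_0\ge1$, the solution is
$$Z_t=r_te^{i(\theta_0+t)},\qquad dr=rg(r)\,dt+\gamma(r)\,dW' . \tag{6}$$
Indeed, the solution of this scalar equation cannot go below $1$, since there it has no noise and a positive drift. For $r\ge2$ we have $dr=-dt+dW'/r$ and $d(\arg X)=dW'/r$, so
$$dX=\frac Xr\Big[\Big(-1-\frac1{2r}+\frac i{r^2}\Big)dt+\Big(\frac1r+i\Big)dW'\Big].$$
Thus $X$ has bounded coefficients and satisfies $(A_b)$. The other two conditions can be checked on $Z$.

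We use the support theorem [11]: with positive probability, $Z$ stays uniformly close on $[0,t]$ to any given trajectory of its Stratonovich equation with the noises replaced by piecewise continuous controls. Such a trajectory can be steered freely in the open unit disc. It crosses the unit circle outwards at unit radial speed, and after that its modulus can be steered freely. So $\mathbb P_z(|Z_t|>R+1)>0$ for all $z$ and all $t,R>0$. This probability is lower semicontinuous in $z$, hence at least some $c>0$ on $B_{R+1}$. The time needed to reach modulus $R+1$ therefore has a geometric tail, and $(A_T)$ holds.

Now take $R\ge2$, any $t_B>0$, and $n_0=1$. Let $\eta$ be the passage time of $r$ from $R+1$ to $R$, which is a.s. finite. During this passage $r^2/2$ is a Brownian motion plus a drift of sublinear growth. By Girsanov's theorem, $\eta$ has an a.e. positive density, as Brownian passage times do. Let $\kappa$ be the density of $\eta$ modulo $2\pi$.

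For $z\in B_R$, the event $|Z_{t_B}|>R+1$ has probability at least $c$. On it, apply (6) and the strong Markov property at the next visit to modulus $R+1$. We find that the law of $Z_{\tau_1}$ dominates $c$ times a mixture of rotations of $\kappa$ on the circle of radius $R$. Two such laws have a common part of mass at least
$$c\,\min_\phi\int_0^{2\pi}\min\{\kappa(\theta),\kappa(\theta+\phi)\}\,d\theta .$$
The integral is positive and continuous in $\phi$, so $(D_\ell)$ holds.

Finally define $f$ by $f(X)=\operatorname{Re}Z/\max(|Z|,1)$. This function is odd. The process $-X$ has the same generator as $X$, so $\mu$ is symmetric by uniqueness, and $\mu(f)=0$. If $Z_0=1$, then $f(X_t)=\cos t$ by (6). □

In this example the mixing estimate (4) of [10] fails. So do three assertions of Theorem 1 of [10]: the convergence of the integral (8), the bound on $\tilde u$ in (11), and the limit (12).

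**4. Solving the Poisson equation in $\mathbb R^d$.** As in [10], we understand $Lu+f=0$ in the integral form
$$u=P_tu+u^t\quad\text{for all }t>0,\qquad\text{where } u^t=\int_0^tP_sf\,ds . \tag{7}$$
A function is called *centered* if its $\mu$-integral is zero.

THEOREM 1. *Assume $(A_b)$ and $(D_\ell)$. Let $p>0$, and let $f$ be a centered Borel function with $|f|\le V_p$.*

(i) *The function $u=\sum_{n\ge1}U^nf$ is the unique centered solution of (7) with polynomial growth. It is continuous if $f$ is. For all $N>0$,*
$$|u|\le CV_{p+2},\qquad\Big|u-\frac1N\int_0^Nu^t\,dt\Big|\le\frac CN\,V_{p+4}. \tag{8}$$

(ii) *If $(D_a)$ also holds, then $u=\int_0^\infty P_tf\,dt$, and for all $N>0$,*
$$\int_0^\infty|P_tf|\,dt\le CV_{p+2},\qquad|u-u^N|\le\frac CN\,V_{p+4}. \tag{9}$$

In [10], $|f(x)|\le C(1+|x|^\beta)$ with $\beta\ge0$, and the estimates carry the weight $1+|x|^m$ with $m>\beta+4$. They follow by normalizing $f$ and taking $p=m-4$.

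PROOF OF THEOREM 1.

A. *Existence.* By (5), $\sum_n|U^nf|\le CV_{p+2}$. This gives the first bound in (8) and allows termwise integration. So $u$ is centered, and $u=Ug$ with $g=f+u$. The function
$$t\mapsto P_tu(x)=e^t\int_t^\infty e^{-s}P_sg(x)\,ds$$
is locally absolutely continuous, with derivative $P_tu(x)-P_tg(x)=-P_tf(x)$ almost everywhere. This is (7).

B. *Uniqueness.* The difference $v$ of two such solutions satisfies $v=P_tv$ for all $t$. Hence $v=U^nv$, which tends to $\mu(v)=0$ by (5).

C. *Cesàro limit and continuity.* Apply part A with $u$ in place of $f$. It gives a solution $w$ with $|w|\le CV_{p+4}$, and
$$u-\frac1N\int_0^Nu^t\,dt=\frac1N\int_0^NP_tu\,dt=\frac{w-P_Nw}N .$$
Now (1) gives the second bound in (8).

Since the coefficients are locally Lipschitz and there is no explosion, $X_t$ is continuous in probability as a function of its starting point. If $f$ is continuous, the uniform integrability given by (1) shows that $P_tf$ is continuous. By (8), $u$ is then a locally uniform limit of continuous functions.

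D. *The aperiodic case.* Put $e_p(t)=|\delta_xP_t-\mu|(V_p)$. By (1), $e_p(t)\le Ce_p(s)$ whenever $s\le t$. Since $f$ and $u$ are centered,
$$\int_0^\infty|P_tf(x)|\,dt\le C\sum_{n\ge0}e_p(n),$$
$$|u(x)-u^N(x)|=|P_Nu(x)|\le Ce_{p+2}(N)\le\frac CN\sum_{0\le n\le N}e_{p+2}(n).$$
Both bounds in (9) now follow from (5) with $K=P_1$. □

We record that $u=\Gamma f$ for the signed kernel
$$\Gamma(x,\cdot)=\sum_{n\ge1}(\delta_xU^n-\mu),\qquad|\Gamma(x,\cdot)|(V_p)\le CV_{p+2}(x). \tag{10}$$
Dependence of $f$ on a parameter can therefore be handled by dominated convergence.

**5. Application to diffusion approximation.** Fix $T>0$ and the starting points $x\in\mathbb R^d$ and $y_0\in\mathbb R^\ell$. For $0<\varepsilon\le1$, let $X^\varepsilon_t=X_{t/\varepsilon^2}$, and let $Y^\varepsilon$ solve
$$\dot Y^\varepsilon_t=F(X^\varepsilon_t,Y^\varepsilon_t)+\varepsilon^{-1}G(X^\varepsilon_t,Y^\varepsilon_t),\qquad Y^\varepsilon_0=y_0. \tag{11}$$
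The functions $F,G$ are Borel, and we assume the following.

- $(A_L)$ $F$ and $G$ are Lipschitz in $y$, with a constant locally bounded in $x$.
- $(A_P)$ $G$ is $C^1$ in $y$. For some $p>0$, $|F|+|G|\le C\langle y\rangle V_p(x)$ and $\|\nabla_yG\|\le CV_p(x)$.
- $(A_G)$ $G(\cdot,y)$ is centered for every $y$.

Then (11) has a unique absolutely continuous solution, adapted to the filtration $(\mathcal F_t)$ of $X^\varepsilon$. For a function $h(x,y)$ centered in $x$, we write $\hat h(\cdot,y)=\Gamma h(\cdot,y)$. Thus $\hat G$ is the centered solution of $L\hat G=-G$, denoted $\bar G$ in [10]. By (10), it is $C^1$ in $y$ and obeys the bounds on $G$ with $p+2$ in place of $p$.

THEOREM 2. *Assume $(A_b)$, $(D_\ell)$, $(A_L)$, $(A_P)$ and $(A_G)$. Then the family $\{Y^\varepsilon\}_{0<\varepsilon\le1}$ is tight in $C([0,T];\mathbb R^\ell)$. Every limit point as $\varepsilon\to0$ solves the martingale problem, on $C_c^\infty(\mathbb R^\ell)$, for*
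$$\mathcal L=\tfrac12\sum_{i,j}\bar a_{ij}\,\partial_{y_i}\partial_{y_j}+\sum_i\bar b_i\,\partial_{y_i},$$
*where*
$$\bar a(y)=\int(G\hat G^*+\hat GG^*)(x,y)\,\mu(dx),\qquad\bar b(y)=\int\Big(F+\sum_iG_i\,\partial_{y_i}\hat G\Big)(x,y)\,\mu(dx).$$
*If this problem is well posed, $Y^\varepsilon$ converges in law to its solution started at $y_0$.*

This contains Theorem 3 of [10]. Indeed, uniform convergence implies $S$-convergence, and limits in law for $S$ are unique [5]. So the family is uniformly $S$-tight, and by passing to a further subsequence, each of its $S$-limits is one of the continuous limits above.

From now on, constants may depend on all the data and on the test function, but not on $\varepsilon,s,t$. By (1), every moment of $X^\varepsilon_t$ is bounded uniformly in $\varepsilon$ and $t$. We write $X,Y$ for $X^\varepsilon,Y^\varepsilon$, and $\nabla$ for $\nabla_y$.

Let $\mathcal H$ be the class of Borel functions $h(x,y)$ which are centered in $x$, are $C^1$ in $y$, and satisfy
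$$|h|+\langle y\rangle|\nabla h|\le CV_p(x)\qquad\text{for some }C,p .$$
If $h\in\mathcal H$, dominated convergence and (10) show that $\nabla h$ is centered, $\hat h\in\mathcal H$ and $\nabla\hat h=\Gamma\nabla h$.

LEMMA 2. *For $h\in\mathcal H$, the following process is a martingale:*
$$N^h_t=\varepsilon^2\hat h(X_t,Y_t)+\int_0^t\big[h-\varepsilon\nabla\hat h\cdot(G+\varepsilon F)\big](X_r,Y_r)\,dr .$$

PROOF. Fix $s<t$. For $r\le t$ put
$$\Lambda_r(y)=\varepsilon^2\hat h(X_t,y)+\int_r^th(X_{r'},y)\,dr' .$$
Equation (7), applied to $h$ and to $\nabla h$, and the Markov property give
$$\mathbb E[\Lambda_r(Y_r)\mid\mathcal F_r]=\varepsilon^2\hat h(X_r,Y_r),\qquad\mathbb E[\nabla\Lambda_r(Y_r)\mid\mathcal F_r]=\varepsilon^2\nabla\hat h(X_r,Y_r).$$
The chain rule in $y$ alone, followed by Fubini's theorem, gives the pathwise identity
$$\varepsilon^2\hat h(X_t,Y_t)+\int_s^th(X_r,Y_r)\,dr=\Lambda_s(Y_s)+\int_s^t\nabla\Lambda_r(Y_r)\cdot\dot Y_r\,dr .$$
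All terms are integrable, because the factor $\langle Y_r\rangle$ in the bound for $\dot Y_r$ cancels the factor $\langle Y_r\rangle^{-1}$ in the bound for $\nabla\Lambda_r(Y_r)$. Condition on $\mathcal F_s$, first conditioning the last integrand on $\mathcal F_r$. Since $\varepsilon\dot Y_r=(G+\varepsilon F)(X_r,Y_r)$, we get $\mathbb E[N^h_t-N^h_s\mid\mathcal F_s]=0$. □

PROOF OF THEOREM 2.

*Step* 1. *The corrector.* Let $f\in C^2(\mathbb R^\ell)$ satisfy
$$\langle y\rangle|\nabla f|+\langle y\rangle^2\|\nabla^2f\|\le C. \tag{12}$$
Then $h=\nabla f\cdot G$ belongs to $\mathcal H$, and $\hat h=\nabla f\cdot\hat G$. Put
$$g=\nabla f\cdot F+\nabla\hat h\cdot G .$$
This function is continuous in $y$ and bounded by some $CV_p(x)$. Expanding $\nabla\hat h$ shows that
$$\int g(x,y)\,\mu(dx)=\mathcal Lf(y).$$
Let $M$ be the martingale $N^h/\varepsilon$. By (11),
$$f(Y_t)-f(Y_s)=M_t-M_s+\int_s^tg(X_r,Y_r)\,dr+\varepsilon R_{s,t}, \tag{13}$$
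where
$$R_{s,t}=\hat h(X_s,Y_s)-\hat h(X_t,Y_t)+\int_s^t(\nabla\hat h\cdot F)(X_r,Y_r)\,dr .$$
In $L^4(\mathbb P)$, the integral in (13) has norm at most $C(t-s)$, and $\|R_{s,t}\|_4\le C$.

*Step* 2. *Tightness.* We claim that
$$\|f(Y_t)-f(Y_s)\|_4\le C\sqrt{t-s},\qquad 0\le s\le t\le T. \tag{14}$$
Directly from (11), the left side is at most $C(t-s)/\varepsilon$. If $t-s\le\varepsilon^2$, this proves (14). By (13), it also gives $\|M_t-M_s\|_4\le C\varepsilon$ in that case.

If $t-s>\varepsilon^2$, cut $[s,t]$ into $n\le2(t-s)/\varepsilon^2$ intervals of length at most $\varepsilon^2$. Let $\Delta_j$ be the increments of $M$ over them. Burkholder's inequality, followed by Minkowski's, yields
$$\|M_t-M_s\|_4^2\le C\Big\|\sum_j\Delta_j^2\Big\|_2\le C\sum_j\|\Delta_j\|_4^2\le Cn\varepsilon^2\le C(t-s).$$
Since $\varepsilon<\sqrt{t-s}$, (14) follows from (13).

By (14) and Kolmogorov's criterion, the processes $f(Y^\varepsilon)$ are tight in $C([0,T])$. The functions $y_i/\langle y\rangle$ and $\log\langle y\rangle$ all satisfy (12), and $y$ is a continuous function of them:
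$$y=\frac y{\langle y\rangle}\,\exp(\log\langle y\rangle).$$
Hence $\{Y^\varepsilon\}$ is tight.

*Step* 3. *The limit.* Let $f\in C_c^\infty(\mathbb R^\ell)$ and $s<t$. Let $\Phi$ be a continuous functional of the path on $[0,s]$, with $|\Phi|\le1$. The function $\mathcal Lf$ is bounded and continuous, so it suffices to show that
$$\mathbb E\Big[\Phi(Y)\Big(f(Y_t)-f(Y_s)-\int_s^t\mathcal Lf(Y_r)\,dr\Big)\Big]\to0\qquad\text{as }\varepsilon\to0 .$$
By (13), this expectation equals $I_\varepsilon(g)+O(\varepsilon)$, where
$$I_\varepsilon(g)=\mathbb E\Big[\Phi(Y)\int_s^t\big\{g(X_r,Y_r)-\mu(g(\cdot,Y_r))\big\}\,dr\Big].$$

The function $g$ vanishes for $y$ outside the support of $f$. Let $g_\delta$ be its convolution in $y$ with a smooth probability density supported in $\{|y|\le\delta\}$. Then $g_\delta(x,y)-\mu(g_\delta(\cdot,y))$ belongs to $\mathcal H$. Lemma 2 gives $I_\varepsilon(g_\delta)=O(\varepsilon)$ for each fixed $\delta$.

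Put $\omega_\delta(x)=\sup_y|g-g_\delta|(x,y)$. This function is Borel, is at most $CV_p(x)$ uniformly in $\delta$, and tends to $0$ pointwise as $\delta\to0$. We have
$$|I_\varepsilon(g)-I_\varepsilon(g_\delta)|\le\varepsilon^2\int_0^{T/\varepsilon^2}P_r\omega_\delta(x)\,dr+T\mu(\omega_\delta).$$
By (7), (8) and (1), the integral $\int_0^N P_r(\omega_\delta-\mu(\omega_\delta))(x)\,dr$ is bounded in $N$. Therefore
$$\limsup_{\varepsilon\to0}|I_\varepsilon(g)|\le2T\mu(\omega_\delta),$$
and the right side tends to $0$ with $\delta$, by dominated convergence.

So every limit point solves the martingale problem. If the solution is unique, tightness gives convergence of the whole family. □
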